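\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\en{\mathbb N}
\def\rn{\er^n}
\def\ep{\varepsilon}
\def\cof{\operatorname{cof}}
\def\inte{\operatorname{int}}
\def\haus{\mathcal H^{n-1}}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\Q{\mathcal Q}
\def\cost{\mathcal C}
\def\HH{\mathcal H_{f_0}}
\def\HW{\overline{\mathcal H}^{w}_{f_0}}
\def\INV{\mathrm{(INV)}}
\def\N{\mathrm{(N)}}
\def\step#1{\medskip\noindent\underline{#1}:\ }

\begin{document}
\title[An energy gap without dipoles]{Weak limits of homeomorphisms in $W^{1,n-1}$: an energy gap without dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

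\begin{abstract}
Let $n\geq 3$ and consider an elastic energy modelled on $\int_\Omega(|Df|^{n-1}+|\cof Df|^q+\varphi(J_f))$, where $1<q\leq n-1$ and $\varphi$ has at most polynomial growth at $0$ and $\infty$. Dole\v{z}alov\'a, Hencl and Molchanova minimized such energies among weak limits of homeomorphisms of bounded energy, and asked whether the minimum equals the infimum over homeomorphisms. We show that the answer is negative for every one of these energies, in particular for compressible Mooney--Rivlin materials, and on every smooth reference domain. An arbitrarily large gap is produced by boundary homeomorphisms which are smooth outside a set of Hausdorff dimension zero and differ from given smooth data only near one point. The gap is witnessed by a continuous mapping which satisfies the $\INV$ condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper examines whether a minimization problem of Nonlinear Elasticity is changed when homeomorphisms are replaced by their weak limits. Let $n\geq3$, let $\Omega\subset\rn$ be a bounded domain and let
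$$
\E(f)=\int_\Omega W(Df(x))\,dx .
$$
Since matter cannot interpenetrate, one would like to minimize $\E$ among homeomorphisms. Given a homeomorphism $f_0$ of $\overline\Omega$ onto $\overline{\Omega'}$ with $\E(f_0)<\infty$, let $\HH$ be the class of Sobolev homeomorphisms $f$ of $\overline\Omega$ onto $\overline{\Omega'}$ which satisfy the Lusin $\N$ condition (null sets have null images), $f=f_0$ on $\partial\Omega$ and $\E(f)\leq\E(f_0)$. This class need not be weakly closed, and Dole\v{z}alov\'a, Hencl and Molchanova \cite{DHMo} proposed to work with
$$
\HW=\bigl\{f:\ f_m\rightharpoonup f\text{ in }W^{1,n-1}(\Omega,\rn)\text{ for some }f_m\in\HH\bigr\}.
$$
They considered polyconvex $W$ (see Ball \cite{Ball}) which control $|F|^{n-1}$, a superlinear function of $|\cof F|$ and a suitable function of $\det F$. They proved that $\E$ attains its minimum on $\HW$, and that mappings in this class satisfy the $\INV$ condition of \cite{MS,CDL} and have an inverse in $W^{1,1}$; see also Henao and Mora-Corral \cite{HMC}. In \cite[Remark 5.4]{DHMo} they left open whether
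\begin{equation}\label{question}
\min_{\HW}\E=\inf_{\HH}\E ,
\end{equation}
that is, whether their minimizer solves the original problem.

In the plane, weak and strong limits of Sobolev homeomorphisms coincide by the work of Iwaniec and Onninen \cite{IO} and De Philippis and Pratelli \cite{DPP}. In dimension three, Barchiesi, Henao, Mora-Corral and Rodiac \cite{BHMR} recently showed that \eqref{question} fails, for suitable bi-Lipschitz data, for the neo-Hookean density $|F|^2+\varphi(\det F)$ with slowly growing $\varphi$. This is the result closest to ours. Their gap is caused by the dipole of Conti and De Lellis \cite{CDL}, a discontinuous mapping which violates $\INV$ and whose inverse jumps across a surface. The cofactor term of \cite{DHMo} excludes exactly this behaviour, so their example does not decide the question. The Lavrentiev gaps of Foss, Hrusa and Mizel \cite{FHM} and Almi, Kr\"omer and Molchanova \cite{AKM} are of another kind, as they separate different Sobolev classes.

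We show that \eqref{question} fails even though dipoles are excluded. Let $W\colon\er^{n\times n}\to[0,\infty]$ be a Borel function with $W(F)=\infty$ for $\det F\leq0$. We assume that for $\det F>0$
\begin{equation}\label{growth}
\tfrac1{C_0}\bigl(|F|^{n-1}+|\cof F|^q+\varphi(\det F)\bigr)-C_0\leq W(F)\leq C_0W_*(F),
\end{equation}
where
$$
W_*(F)=|F|^{n-1}+|\cof F|^{n-1}+(\det F)^s+(\det F)^{-s}
$$
and
\begin{equation}\label{exponents}
1<q\leq n-1,\quad 1<s<\infty,\quad \varphi\geq0\text{ is convex},\quad \lim_{t\to\infty}\frac{\varphi(t)}t=\infty .
\end{equation}
By $\D$ we denote the class of sense preserving $C^\infty$ diffeomorphisms of $\rn$ which are affine outside a compact set. We always take $\Omega'=f_0(\Omega)$.

\begin{thm}\label{main}
Let $n\geq3$, let $W$ satisfy \eqref{growth} and \eqref{exponents}, and let $\Omega\subset\rn$ be a bounded domain with smooth boundary. Let $g\in\D$, $z\in\partial\Omega$, $\ep>0$ and $M<\infty$. Then there is a homeomorphism $f_0$ of $\rn$ such that
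\begin{enumerate}[\rm(i)]
\item $f_0=g$ outside $B(z,\ep)$,
\item $f_0$ satisfies $\N$ and is a $C^\infty$ diffeomorphism outside a compact set $Z\subset\partial\Omega$ of Hausdorff dimension zero,
\item $\E(f_0)<\infty$ and
$$
\inf_{\HW}\E\leq\E(g)+\ep,\qquad\text{while}\qquad\inf_{\HH}\E\geq M .
$$
\end{enumerate}
Moreover, there are $f\in\HW$ with $\E(f)\leq\E(g)+\ep$ and $f_m\in\HH$ such that $f_m\to f$ uniformly on $\overline\Omega$ and every minor of $Df_m$ converges strongly in $L^1(\Omega)$ to the corresponding minor of $Df$.
\end{thm}

Thus $f$ is continuous and takes the prescribed value at every point of $\partial\Omega$, and neither volume nor surface is lost in the limit. The same construction shows that the cost of injectivity can even be infinite.

\begin{thm}\label{main2}
Let $n$, $W$, $\Omega$, $g$, $z$ and $\ep$ be as in Theorem \ref{main}. Then there are a homeomorphism $f_0$ of $\rn$ satisfying {\rm(i)} and {\rm(ii)} and a mapping $f\in W^{1,n-1}(\Omega,\rn)$ with $\E(f)\leq\E(g)+\ep$ such that the following holds. The mapping $f$ is a uniform limit of homeomorphisms of $\overline\Omega$ onto $\overline{\Omega'}$ which satisfy $\N$ and equal $f_0$ on $\partial\Omega$, but no such homeomorphism is a Sobolev mapping of finite energy.
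\end{thm}

A few remarks on the statements are in order. The integrand is not tailored to the example, since only its growth is used. For $n=3$ we may take the compressible Mooney--Rivlin density of Ciarlet and Geymonat (see \cite[Section 4.10]{Ciarlet})
\begin{equation}\label{MR}
W(F)=a_1|F|^2+a_2|\cof F|^2+a_3(\det F)^2-a_4\log\det F+a_5,\qquad a_1,\dots,a_4>0,
\end{equation}
and we may add any negative power of $\det F$ to it. By (i), data with a gap are uniformly dense among the traces of mappings from $\D$. For harmonic maps into spheres a density result of this type is due to Mazowiecka and Strzelecki \cite{MaSt}, and \cite{BHMR} asks for one in the neo-Hookean model. That model is not covered here, because our lower bound uses the cofactor term.

Our approach has one limitation. The boundary of $\Omega'$ carries an infinite tree of thin needles, and the proof depends on this. We do not know whether \eqref{question} holds under \eqref{growth} for bi-Lipschitz boundary data.

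The mechanism is as follows. Curves have zero $(n-1)$-capacity, so material can be pulled along a tube of radius $R$ at a cost of order $(\log\frac1R)^{2-n}$. This is the idea behind the tentacles of Bouchala, Hencl and Molchanova \cite{BHM}. It lets us grow, almost for free, needles whose tips accumulate at a Cantor set $Z'$, and this gives $f$. A homeomorphism with the same boundary values has to do more. It is open, so the image of a small ball around $z$ contains all the cubes of some generation of $Z'$. The bound on the cofactor prevents a cube of side $\rho$ from being surrounded by the image of a set smaller than a power of $\rho$. If there are $N$ cubes with spacing $d$, a capacity estimate then gives the cost
$$
\lambda=Nd^{n-1}\bigl(\log\tfrac1\rho\bigr)^{2-n}.
$$
We choose $\rho$ so that $\lambda$ is the same large number in all generations, much like the critical size of holes in Cioranescu and Murat \cite{CM}. The harder part is to show that energy $C\lambda$ is also sufficient, which is what places $f$ in $\HW$. A separate tube for each cube would be far too expensive. We nest the tubes along a branching tree and adapt their cross-sections so that no constant factor is lost at a branching.

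The paper is organized as follows. In the Preliminaries we fix notation and recall three standard estimates. Section \ref{sec:pull} contains the deformations along segments and trees. We construct the mappings in Section \ref{sec:constr}, and we prove the lower bound and both theorems in Section \ref{sec:lower}. Section \ref{sec:appl} states the consequence for minimizers.

\section{Preliminaries}

\subsection{Notation}
In the proofs $|F|$ is the operator norm, which affects only constants. For $g\in\D$ we set
$$
\|g\|=\max\bigl\{\|Dg\|_\infty,\|D^2g\|_\infty,\|Dg^{-1}\|_\infty,\|D^2g^{-1}\|_\infty\bigr\}.
$$
If $\gamma$ is a curve in the target, then $L_g(\gamma)$ is the length of $g^{-1}\circ\gamma$. A diffeomorphism is \emph{supported} in a set if it is the identity outside a compact subset of this set.

For $u,v\in W^{1,1}_{\rm loc}(\rn,\rn)$ with positive Jacobians a.e.\ we define the \emph{cost} of replacing $u$ by $v$ as
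$$
\cost(u,v)=\int_{\{u\neq v\}}W_*(Dv)\,dx .
$$
Since $Du=Dv$ a.e.\ on $\{u=v\}$, we have
\begin{equation}\label{cost}
\cost(u,w)\leq\cost(u,v)+\cost(v,w)\quad\text{and}\quad\E(v)\leq\E(u)+C_0\,\cost(u,v).
\end{equation}

For $0<R<\frac12$ we fix a smooth nonincreasing function $\psi_R\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,R^3]$, vanishes on $[R^2,\infty)$ and satisfies
\begin{equation}\label{psi}
|\psi_R'(r)|\leq\frac{C}{r\log\frac1R},\quad|\psi_R''(r)|\leq\frac C{r^2},\quad
\int_{\er^{n-1}}|\psi_R'(|\xi|)|^{n-1}d\xi\leq C\bigl(\log\tfrac1R\bigr)^{2-n}.
\end{equation}
A fixed cut-off function of $\log r/\log R$ will do.

\subsection{Area and capacity on spheres}
The next result is due to Cs\"ornyei, Hencl and Mal\'y \cite[Lemma 4.1]{CHM}; see also \cite[Theorem 2.4]{DHMo}. The inequality follows from the first assertion by the area formula.

\begin{thm}\label{chm}
Let $h\in W^{1,n-1}_{\rm loc}(\rn,\rn)$ be a homeomorphism and $x\in\rn$. For a.e.\ $r>0$ the restriction of $h$ to $S=\partial B(x,r)$ belongs to $W^{1,n-1}(S,\rn)$ and maps $\haus$-null sets to $\haus$-null sets, and for all Borel sets $E\subset S$
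$$
\haus(h(E))\leq\int_E|\cof Dh|\,d\haus .
$$
\end{thm}

We use the relative isoperimetric inequality (see \cite[Chapter 3]{AFP}): for an open set $U$ and an open cube $Q$,
\begin{equation}\label{iso}
\min\{|Q\cap U|,|Q\setminus U|\}^{\frac{n-1}n}\leq C(n)\,\haus(Q\cap\partial U).
\end{equation}

\begin{lemma}\label{cap}
Let $S\subset\rn$ be a sphere and let $v\in W^{1,n-1}(S)$ vanish on at least half of $S$. If $v=1$ on a set $E$ of positive measure, then
$$
\int_S|D_\tau v|^{n-1}d\haus\geq c\Bigl(\log\frac{C\,\haus(S)}{\haus(E)}\Bigr)^{2-n},
$$
where $c>0$ and $C>1$ depend only on $n$.
\end{lemma}

\begin{proof}
By scaling we may take the unit sphere. The Poincar\'e inequality gives $\|v\|_{W^{1,n-1}}\leq C\alpha$, where $\alpha=\|D_\tau v\|_{L^{n-1}}$. Trudinger's inequality \cite{Tru} in dimension $n-1$ yields
$$
\haus(E)\exp\bigl(c\alpha^{-\frac{n-1}{n-2}}\bigr)\leq\int_S\exp\bigl(c(|v|/\alpha)^{\frac{n-1}{n-2}}\bigr)d\haus\leq C,
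$$
and it remains to take logarithms.
\end{proof}

\section{Pulling material along segments and trees}\label{sec:pull}

\subsection{Thin needles}
If the radius of the tube may be as small as we like, no quantitative estimates are needed.

\begin{lemma}\label{needle}
Let $\gamma$ be a smooth embedded arc, let $y_1,y_2$ be points of $\gamma$ other than its endpoints, and let $U$ be a neighbourhood of the subarc between them. Let $\mathcal G\subset\D$ be finite and $\ep>0$. Then there is $\Pi\in\D$ supported in $U$ such that $\Pi(\gamma)=\gamma$, $\Pi$ fixes the endpoints of $\gamma$, $\Pi(y_1)=y_2$ and $\cost(g,\Pi\circ g)<\ep$ for all $g\in\mathcal G$.
\end{lemma}

\begin{proof}
Take tubular coordinates $(t,\xi)\in\er\times\er^{n-1}$ in which $\gamma$ is given by $\xi=0$ and $y_i=(t_i,0)$. Let $\theta$ be an increasing diffeomorphism of $\er$, supported close to the interval between $t_1$ and $t_2$, with $\theta(t_1)=t_2$. For small $R$ define, in these coordinates,
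\begin{equation}\label{slide}
\Pi(t,\xi)=(\tau(t,\xi),\xi),\qquad\tau(t,\xi)=t+\psi_R(|\xi|)(\theta(t)-t).
\end{equation}
The derivative $\partial_t\tau$ lies between two positive constants independent of $R$, and hence so does the Jacobian of $\Pi\circ g$. The matrix $D(\Pi\circ g)$ is the sum of a bounded matrix and a matrix of rank at most one with norm at most $C|\psi_R'|$. Minors are affine in rank one directions, so $W_*(D(\Pi\circ g))\leq C(1+|\psi_R'|^{n-1})$. By \eqref{psi} the cost tends to zero with $R$.
\end{proof}

\subsection{One segment}
Now the radius has to be a power of $\|g\|^{-1}$. The essential points in the next lemma are that the constant in (d) does not depend on $g$, and that there is no multiplicative constant in (c).

\begin{lemma}\label{edge}
There are $K,C,\Lambda_*\geq2$, depending only on $n$ and $s$, with the following property. Let $\Lambda\geq\Lambda_*$, $\delta=\Lambda^{-2}$, and let $g\in\D$ satisfy $\|g\|\leq\Lambda$. Let $I=[0,\ell]\times\{0\}$ in some Cartesian coordinates $y=(t,y')\in\er\times\er^{n-1}$ of the target, where $\Lambda^{-1}\leq\ell\leq1$. Then there is $H\in\D$ supported in
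$$
V_I=\{\delta/4\leq t\leq\ell+\delta,\ |y'|\leq\delta^2\}
$$
such that $\tilde g=H\circ g$ satisfies
\begin{enumerate}[\rm(a)]
\item $\|\tilde g\|\leq\Lambda^K$;
\item $L_{\tilde g}(I)\leq\Lambda^{-1}$;
\item $L_{\tilde g}(I')\leq L_g(I')+L_g(I)+\Lambda^{-1}$ for every segment $I'$ of length at least $\Lambda^{-1}$ which starts on $I$ and is perpendicular to $I$;
\item $\cost(g,\tilde g)\leq C\ell^{n-1}L_g(I)(\log\Lambda)^{2-n}+\Lambda^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\Lambda^{-a}$. We write $P$ for a power of $\Lambda$ which may change from line to line and whose exponent depends only on $n$ and $s$, but not on $a$. Only finitely many such powers occur. We may therefore fix $a=a(n,s)\geq4$ so that $PR\leq\Lambda^{-2}$ for all of them, and then take $\Lambda_*$ large.

\step{Step 1. Adapted coordinates}
Write $g=(g_1,g')$, $x(t)=g^{-1}(t,0)$ and $G(t)=Dg'(x(t))$. The $(n-1)\times n$ matrix $G(t)$ has singular values in $[\Lambda^{-1},\Lambda]$. Hence $A_0=(GG^T)^{-1/2}$ is symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$, it is $P$-Lipschitz in $t$, and $A_0G$ has orthonormal rows. Mollifying $A_0$ at scale $1/P$ we get $A(t)$ with the same bounds on the eigenvalues and with
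$$
|A-A_0|\leq\frac1{4\Lambda},\qquad|A'|+|A''|\leq P .
$$
We use the coordinates $(t,\xi)=\Phi(t,y')=(t,A(t)y')$. Where $|\xi|\leq1$, the first and second derivatives of $\Phi$ and $\Phi^{-1}$ are bounded by $P$. The derivative of $\xi\circ g$ is
$$
A(g_1)Dg'+A'(g_1)g'\otimes\nabla g_1,
$$
which differs from $A_0G$ by at most $\frac14+P|\xi|$. Therefore
\begin{equation}\label{conf}
D(\xi\circ g)\text{ has singular values in }[\tfrac12,\tfrac32]\text{ wherever }|\xi\circ g|\leq R^2 .
\end{equation}
For $w=g^{-1}\circ\Phi^{-1}$ and $|\xi|\leq R^2$ we also have
\begin{equation}\label{speed}
|\partial_tw(t,\xi)|\leq|x'(t)|+PR^2,\qquad|D_\xi w(t,\xi)|\leq P .
\end{equation}

\step{Step 2. Definition of $H$}
Choose a smooth function $\theta$ with $\theta(t)\geq t$ such that $\theta(t)=t$ outside $[\delta/2,\ell+\delta/2]$ and
$$
\theta(\delta)\geq\ell,\qquad 1/P\leq\theta'\leq P,\qquad|\theta''|\leq P .
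$$
It is obtained by mollifying a piecewise linear function. Note that $|\theta(t)-t|\leq\ell$. Let $H_1$ be given by formula \eqref{slide} in the coordinates $(t,\xi)$. It is a diffeomorphism supported in
$$
\Sigma=\{\delta/2\leq t\leq\ell+\delta/2,\ |\xi|\leq R^2\}\subset\{|y'|\leq R/2\},
$$
and $1/P\leq J_{H_1}\leq P$. Set $\zeta=\ell\,|\psi_R'(|\xi\circ g|)|$ on $g^{-1}(\Sigma)$ and $\zeta=0$ elsewhere. By \eqref{conf}, the gradient of the first component of $H_1\circ g$ is at most $P+2\zeta$. The remaining components are $A(\tau)^{-1}\xi$. Since $|\xi|\zeta\leq C$, their derivative on $g^{-1}(\Sigma)$ is bounded by $P+P|\xi|(P+2\zeta)\leq P_1$, where $P_1\geq1$ is one of the powers $P$.

To control the cofactor we compress the tube. Let
$$
H_2(t,y')=\Bigl(t,\ \bigl[1-(1-P_1^{-1})\chi(t)\beta(|y'|/R)\bigr]y'\Bigr).
$$
Here $\chi$ is a cut-off function which equals $1$ on $[\delta/2,\ell+\delta/2]$, vanishes outside $[\delta/4,\ell+\delta]$ and satisfies $|\chi'|+|\chi''|\leq P$. The function $\beta$ is a fixed nonincreasing cut-off which equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Then $H_2$ is a diffeomorphism with $|DH_2|\leq P$ and $J_{H_2}\geq1/P$, and $H_2(t,y')=(t,y'/P_1)$ on $\Sigma$. We put $H=H_2\circ H_1$. It is supported in $V_I\cap\{|y'|\leq R\}$.

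By \eqref{psi}, the quantities $|DH|$, $|D^2H|$ and $1/J_H$ are bounded by a power of $\Lambda$ depending only on $n$, $s$ and $a$. This gives (a). On the axis we have $H(t,0)=(\theta(t),0)$, so $H^{-1}(I)\subset[0,\delta]\times\{0\}$, and (b) follows.

\step{Step 3. Proof of (c)}
Let $I'$ be parametrized by $r\mapsto(t_0,rv)$ with $|v|=1$. The mapping $H_2^{-1}$ only reparametrizes $I'$. The mapping $H_1^{-1}$ fixes the part of $I'$ where $|\xi|\geq R^2$. It sends the remaining part to the curve with coordinates $(t(r),rA(t_0)v)$, where $\tau(t(r),rA(t_0)v)=t_0$. The function $\tau$ is increasing in $t$ and nonincreasing in $|\xi|$. Thus $t(r)$ is nondecreasing, with values in $[0,t_0]$. By \eqref{speed}, the image of this curve under $w$ has length at most $L_g(I)+PR^2$, which proves (c).

\step{Step 4. Proof of (d)}
On $g^{-1}(\Sigma)$ the last $n-1$ rows of $D\tilde g$ have norm at most $1$. Hence everywhere
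$$
|D\tilde g|+|\cof D\tilde g|\leq P+C\zeta\qquad\text{and}\qquad W_*(D\tilde g)\leq P+C\zeta^{n-1}.
$$
The set $\{g\neq\tilde g\}$ has measure at most $PR^{n-1}$, so the term $P$ contributes at most $\Lambda^{-2}$ to the cost. The level sets of $\xi\circ g$ in $g^{-1}(\Sigma)$ are the curves $t\mapsto w(t,\xi)$. By \eqref{speed} their lengths are at most $L_g(I)+2\Lambda^{-1}$. The coarea formula, \eqref{conf} and \eqref{psi} give
$$
\int\zeta^{n-1}dx\leq C\ell^{n-1}\bigl(L_g(I)+2\Lambda^{-1}\bigr)(\log\Lambda)^{2-n},
$$
and (d) follows for large $\Lambda_*$.
\end{proof}

\subsection{A tree}
We fix an even integer $b\geq(2K^n)^{n-2}$.

\begin{definition}
A closed cube $Q$ of side $\rho\leq1$ is \emph{anchored} in a smooth domain $G$ if $Q\subset G$ and we are given a segment $\sigma_Q$ with the following properties. It is parallel to an edge of $Q$, has length at most $1$, and goes from a point $y_Q\in\partial G$ to the centre of $Q$. It is transversal to $\partial G$ at $y_Q$, and $\sigma_Q\setminus\{y_Q\}\subset G$. For $g\in\D$ we set
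$$
\mathcal L(g,Q)=L_g(\sigma_Q)+2n\rho\sup_Q|Dg^{-1}|.
$$
\end{definition}

Let $Q$ be anchored and let $j\in\en$. Number the directions $e_1,\dots,e_n$ of the sides of $Q$ so that $\sigma_Q$ is parallel to $e_n$. We define boxes and edges of orders $0,\dots,nj$. The only box of order $0$ is $Q$, and the only edge of order $0$ is $\sigma_Q$. Every box of order $i-1$ is cut into $b$ equal slabs by hyperplanes perpendicular to $e_\nu$, where $\nu\equiv i\pmod n$. The slabs are the boxes of order $i$. The two segments from the centre of the box to the centres of its two outermost slabs are edges of order $i$. Since $b$ is even, the centre of each slab lies on exactly one of them. Thus every edge of order $i+1$ starts on an edge of order $i$, its \emph{parent}, and is perpendicular to it.

The boxes of order $nj$ are $b^{nj}$ cubes of side $d=\rho b^{-j}$, which we call the \emph{cells} of $Q$. The centre $p$ of each cell is joined to $y_Q$ by a simple polygonal path $\pi_p$, which uses a piece of one edge of each order. The edges of positive order used by $\pi_p$ have total length at most $2n\rho$.

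An edge of order $i\geq1$ has distance at least $d/2$ from the boundary of the box of order $i-1$ containing it. Since $b$ is even, an edge of order $i\geq0$ misses the interiors of all boxes of order $i+1$. If the cylinders $V_I$ of Lemma \ref{edge} are formed with numbers $\delta<d/4$, these two facts give:
\begin{equation}\label{sep}
\begin{gathered}
\text{the cylinders of the edges of one order are pairwise disjoint,}\\
\text{and }V_I\text{ meets no edge other than }I\text{ and its children.}
\end{gathered}
\end{equation}
Here the parent of $I$ is missed because it lies in the hyperplane $t=0$.

\begin{lemma}\label{tree}
Let $g\in\D$, let $Q$ be anchored in $G$, let $B$ be an open ball containing $Q\cup\sigma_Q$, and let $\mu>0$. Given $j$, define $T$ by
$$
b^{nj}d^{n-1}T^{2-n}=\mu .
$$
For every sufficiently large $j$ there is $H\in\D$ supported in $B\cap G$ such that $\tilde g=H\circ g$ satisfies
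$$
\|\tilde g\|\leq e^T,\qquad L_{\tilde g}(\pi_p)\leq\frac1j\ \text{ for all }p,\qquad\cost(g,\tilde g)\leq C_1\mu\,\mathcal L(g,Q).
$$
The constant $C_1$ depends only on $n$ and $s$.
\end{lemma}

\begin{proof}
Set $\Lambda_i=\exp(TK^{i-nj-1})$, so that $\Lambda_{i+1}=\Lambda_i^K$ and $\Lambda_{nj+1}=e^T$. We have $T^{n-2}=b^j\rho^{n-1}/\mu$, and the choice of $b$ gives
\begin{equation}\label{huge}
\log\Lambda_0\geq c\,2^j
\end{equation}
with $c>0$ independent of $j$. For large $j$ we thus have $\Lambda_0\geq\max\{\Lambda_*,\|g\|\}$ and $\Lambda_0^{-1}<d/4$. All the cylinders then lie in $B\cap G$. For the cylinder of $\sigma_Q$ this follows from transversality, as its radius $\delta^2$ is much smaller than $\delta$.

Let $u_0=g$. Having $u_i$ with $\|u_i\|\leq\Lambda_i$, we apply Lemma \ref{edge} with $\Lambda=\Lambda_i$ to $u_i$ and to each edge of order $i$. The supports are disjoint, so we can perform all these modifications at once. We obtain $u_{i+1}$ with $\|u_{i+1}\|\leq\Lambda_{i+1}$. Finally we put $\tilde g=u_{nj+1}$.

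By \eqref{sep}, the modifications of orders greater than $i$ fix every edge of order $i$. Hence (b) gives
$$
L_{\tilde g}(\pi_p)\leq\sum_i\Lambda_i^{-1}\leq2\Lambda_0^{-1}\leq1/j .
$$

Let $I$ be an edge of order $i\geq1$ with parent $\hat I$. Among the modifications of lower order, only the one along $\hat I$ affects $I$. Thus (c) gives
$$
L_{u_i}(I)\leq L_g(I)+L_{u_{i-1}}(\hat I)+\Lambda_{i-1}^{-1}.
$$
Iterating this, we obtain for large $j$
$$
L_{u_i}(I)\leq\mathcal L(g,Q)+2\Lambda_0^{-1}\leq2\mathcal L(g,Q).
$$

It remains to add the costs (d), using \eqref{cost}. By \eqref{huge}, the cost of $\sigma_Q$ and the sum of the error terms $\Lambda_i^{-1}$ over all edges tend to $0$ as $j\to\infty$. For $0\leq l<j$ there are at most $Cb^{nl}$ edges of orders $nl+1,\dots,nl+n$. Their lengths are at most $\rho b^{-l}$, and for these orders $\log\Lambda_i\geq TK^{-n(j-l)}$. The main terms therefore add up to at most
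$$
C\mathcal L(g,Q)\sum_{l=0}^{j-1}b^l\rho^{n-1}K^{n(n-2)(j-l)}T^{2-n}
=C\mathcal L(g,Q)\,\mu\sum_{l=0}^{j-1}\Bigl(\frac{K^{n(n-2)}}b\Bigr)^{j-l}.
$$
The last sum is at most $1$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}: the construction}\label{sec:constr}

\noindent\underline{Step 1. The induction hypothesis}:\
At stage $k=1,2,\dots$ we have mappings $g_{1,k},\dots,g_{k,k}\in\D$, and we write $g_k=g_{k,k}$. The sequence $g_k$ will converge to $f$, and $g_{m,k}$ will converge to a homeomorphism $f_m$ as $k\to\infty$. We require the following.
\begin{enumerate}[(A)]
\item The mappings $g_{m,k}$, $m\leq k$, coincide on $\rn\setminus\Omega$. We put $\Omega_k=g_{m,k}(\Omega)$.
\item We have a family $\Q_k$ of $N_k$ cubes of side $\rho_k$ anchored in $\Omega_k$, and pairwise disjoint closed balls $B_Q$ with $Q\cup\sigma_Q\subset\inte B_Q$ for $Q\in\Q_k$.
\item $g_k^{-1}=g^{-1}$ on every $Q\in\Q_k$.
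\end{enumerate}
The point $x_Q=g_{m,k}^{-1}(y_Q)\in\partial\Omega$ does not depend on $m$.

We start with $g_1=g$ and with a single cube $Q$ anchored in $g(\Omega)$ at $y_Q=g(z)$. We take the cube, the segment and the ball so small that $g^{-1}(B_Q)\subset B(z,\ep)$.

The passage from $k$ to $k+1$ depends on two positive parameters $\lambda_k$ and $\ep_k$. They may be chosen after stage $k$ is complete, subject only to
\begin{equation}\label{param}
\lambda_1\leq\lambda_2\leq\dots,\qquad\ep_k\leq(2N_k)^{-k}\min\{1,\ep/C_0\}.
\end{equation}

\step{Step 2. The new cubes}
Apply Lemma \ref{tree} to each $g_{m,k}$ and each $Q\in\Q_k$, with $G=\Omega_k$, $B=\inte B_Q$, $\mu=\lambda_k/N_k$ and one common large $j$. Performing the modifications in all the balls at once, we obtain $\tilde g_1,\dots,\tilde g_k\in\D$. They equal $g_k$ outside $\Omega$, and
\begin{equation}\label{thick}
\cost(g_{m,k},\tilde g_m)\leq C_1\lambda_k\max_{Q\in\Q_k}\mathcal L(g_{m,k},Q).
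\end{equation}
Denote the numbers $d$ and $T$ of the lemma by $d_{k+1}$ and $T_{k+1}$, and set $N_{k+1}=b^{nj}N_k$ and $\rho_{k+1}=e^{-2T_{k+1}}$. Then
\begin{equation}\label{critical}
N_{k+1}\,d_{k+1}^{\,n-1}\,T_{k+1}^{2-n}=\lambda_k .
\end{equation}
Since $T_{k+1}$ grows exponentially in $j$, we can assume that
\begin{equation}\label{small}
T_{k+1}\geq1,\qquad 8n\rho_{k+1}\leq\ep_kd_{k+1},\qquad\frac1j+3ne^{-T_{k+1}}\leq\frac{\ep_k}2 .
\end{equation}

In the rest of this step and in Step 3 we write $\rho=\rho_{k+1}$. For each cell of $Q\in\Q_k$, with centre $p$, let $Q'$ be the cube parallel to $Q$ with centre $p+\rho e_1$ and side $\rho$. Put
$$
\sigma_{Q'}=[p+\tfrac\rho4e_1,\ p+\rho e_1],\qquad B_{Q'}=\overline B(p,n\rho).
$$
We call $Q'$ a \emph{child} of $Q$ and denote its cell by $\Gamma(Q')$. The children form $\Q_{k+1}$. By \eqref{small}, $B_{Q'}$ lies in $\frac12\Gamma(Q')$, the open concentric cube of half the side. In the interior of the cell the tree is contained in the line $p+\er e_n$, so $Q'$ is disjoint from the tree.

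\step{Step 3. The new needles}
Let $\hat\pi_p$ be the path $\pi_p$ followed by the segment $[p,p+\rho e_1]$. Lemma \ref{tree} and \eqref{small} show that $\hat\pi_p$ and $B_{Q'}$ lie in the open set
$$
O_Q=\inte B_Q\cap\bigcap_{m\leq k}\tilde g_m\bigl(B(x_Q,\ep_k)\bigr).
$$
We prolong each $\hat\pi_p$ slightly backwards across $\partial\Omega_k$ and round its corners. Since $n\geq3$, an arbitrarily small $C^1$ perturbation away from the terminal segments makes the resulting arcs pairwise disjoint. In this way we obtain disjoint smooth embedded arcs $\gamma_p\subset O_Q$ such that
\begin{itemize}
\item $\gamma_p$ meets $\partial\Omega_k$ exactly once, and transversally;
\item $\gamma_p$ ends with $[p+\frac\rho8e_1,p+\rho e_1]$, and the rest of it misses all cubes of $\Q_{k+1}$;
\item $L_u(\gamma_p)\leq L_u(\hat\pi_p)+\ep_k/2$ for all $u\in\mathcal G:=\{\tilde g_1,\dots,\tilde g_k,g_k\}$.
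\end{itemize}
By Lemma \ref{needle} we slide the point $\gamma_p\cap\partial\Omega_k$ along $\gamma_p$ to $p+\frac\rho4e_1$. We take the supports inside $O_Q$ and disjoint from each other, from the other arcs and from the cubes of $\Q_{k+1}$. We take them so thin that the composition $\Pi$ of all these slides satisfies
\begin{equation}\label{thin}
\cost(u,\Pi\circ u)\leq\ep_k\qquad\text{for all }u\in\mathcal G .
\end{equation}
Define
$$
g_{m,k+1}=\Pi\circ\tilde g_m\quad\text{for }m\leq k,\qquad g_{k+1}=\Pi\circ g_k .
$$

Conditions (A) and (C) are clear. We have $\Omega_{k+1}=\Pi(\Omega_k)$ and $\Pi(\gamma_p)=\gamma_p$. Thus $\gamma_p$ meets $\partial\Omega_{k+1}$ only at the initial point of $\sigma_{Q'}$, and transversally. Since also $Q'=\Pi(Q')\subset\Omega_{k+1}$, condition (B) holds.

Further, $\Pi^{-1}(\sigma_{Q'})\subset\gamma_p$, $\Pi$ is the identity on $Q'$, and $\Pi(O_Q)=O_Q$. Using $\rho\|\tilde g_m\|\leq e^{-T_{k+1}}$ and \eqref{small}, we get for $m\leq k$ and for every child $Q'$ of $Q$
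\begin{equation}\label{old}
\mathcal L(g_{m,k+1},Q')\leq\ep_k,\qquad g_{m,k+1}^{-1}(B_{Q'})\subset B(x_Q,\ep_k).
\end{equation}
For the last mapping, (C) gives
$$
L_{g_{k+1}}(\sigma_{Q'})\leq L_{g_k}(\gamma_p)\leq L_{g_k}(\sigma_Q)+3n\rho_k\|g\|+\ep_k .
$$
As $\sum\rho_k\leq2$ and $\sum\ep_k\leq1$, there is $L_*$ depending only on $n$ and $\|g\|$ such that
\begin{equation}\label{new}
\mathcal L(g_k,Q)\leq L_*\qquad\text{for all }k\text{ and all }Q\in\Q_k .
\end{equation}

\step{Step 4. The homeomorphisms $f_m$}
The compact sets $X_k=\bigcup_{Q\in\Q_k}B_Q$ decrease to a Cantor set $Z'$, and $|X_k|\to0$ by \eqref{small}. After stage $k$ we only compose with diffeomorphisms which preserve each $B_Q$, $Q\in\Q_k$, and fix the complement of $X_k$. The diameters of these balls tend to zero. By \eqref{old}, so do the diameters of their preimages under $g_{m,k}$ for fixed $m$. Hence both $g_{m,k}$ and $g_{m,k}^{-1}$ converge uniformly as $k\to\infty$, and $f_m=\lim_kg_{m,k}$ is a homeomorphism of $\rn$. It equals $g$ outside $B(z,\ep)$ and it is a diffeomorphism outside $f_m^{-1}(Z')$. Since $|Z'|=0$, it satisfies $\N$. By (A), all $f_m$ coincide on $\rn\setminus\Omega$.

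From \eqref{old} we have
\begin{equation}\label{Z}
f_m^{-1}(Z'\cap B_Q)\subset B(x_Q,\ep_k)\qquad\text{for }Q\in\Q_k,\ k\geq m .
\end{equation}
Consequently $Z=f_m^{-1}(Z')$ is contained in $\partial\Omega$ and does not depend on $m$. It has Hausdorff dimension zero, because $N_k\ep_k^\alpha\to0$ for every $\alpha>0$. By \eqref{cost} and \eqref{thick}--\eqref{new},
\begin{equation}\label{upper}
\sup_k\cost(g,g_{m,k})\leq1+C_1\lambda_mL_*+C_1\sum_{k>m}\lambda_k\ep_{k-1}.
\end{equation}
If the right-hand side is finite, then $f_m\in W^{1,n-1}_{\rm loc}$. Near each point outside $Z$ we have $g_{m,k}=f_m$ for large $k$, so by Fatou's lemma $\cost(g,f_m)$ obeys the same bound.

\step{Step 5. The mapping $f$}
For the same reason as in Step 4, the mappings $g_k$ converge uniformly to a continuous mapping $f$, and $f=f_m$ on $\rn\setminus\Omega$. Both $f$ and $f_m$ equal $g_m$ outside the compact set $Y_m=g_m^{-1}(X_m)$. Both send $g_m^{-1}(B_Q)$ into $B_Q$ for $Q\in\Q_m$. Thus $f_m\to f$ uniformly.

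By \eqref{thin} and \eqref{param} we have $\cost(g,g_k)\leq\min\{1,\ep/C_0\}$, and hence $f\in W^{1,n-1}_{\rm loc}$. The integrals of $1/J_{g_m}$ over $B(z,\ep)$ are bounded as well, so
$$
|Y_m|^2\leq\int_{Y_m}J_{g_m}\,dx\int_{Y_m}\frac{dx}{J_{g_m}}\leq C|X_m|\to0 .
$$
Therefore near a.e.\ point $g_k=f$ for large $k$. Fatou's lemma and \eqref{cost} give
\begin{equation}\label{cheap}
\cost(g,f)\leq1,\qquad\E(f)\leq\E(g)+\ep .
\end{equation}
These two bounds do not depend on the numbers $\lambda_k$.

\section{Proof of Theorems \ref{main} and \ref{main2}: the lower bound}\label{sec:lower}

Let $\Omega'=f_1(\Omega)$ and $\kappa_k=2^{-k-n-2}$. By a \emph{competitor} we mean a homeomorphism $h\in W^{1,n-1}(\Omega,\rn)$ of $\overline\Omega$ onto $\overline{\Omega'}$ which satisfies $\N$ and equals $f_1$ on $\partial\Omega$.

\begin{prop}\label{lower}
Let $M<\infty$ and suppose that the construction has been carried out up to stage $l$. There are $\bar\ep,\bar\lambda>0$ such that, if $\ep_l\leq\bar\ep$ and $\lambda_l\geq\bar\lambda$, then $\E(h)>M$ for every competitor $h$. This holds for every choice of the later parameters satisfying \eqref{param}.
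\end{prop}

\begin{proof}
Fix $Q_*\in\Q_l$, and assume that $h$ is a competitor with $\E(h)\leq M$.

\step{Step 1. Choice of a sphere}
Extend $h$ by $f=f_1$ to $\rn\setminus\Omega$. The extension is a homeomorphism of $\rn$ and satisfies $\N$. It belongs to $W^{1,n-1}_{\rm loc}$, because $h-f$ is continuous on $\overline\Omega$, vanishes on $\partial\Omega$, and so lies in $W_0^{1,n-1}(\Omega,\rn)$. By \eqref{growth} and \eqref{cheap},
$$
\int_{B(x_{Q_*},1)}\bigl(|Dh|^{n-1}+|\cof Dh|^q+\min\{\varphi(J_h),J_h^s\}\bigr)dx\leq M_1,
$$
where $M_1\geq1$ depends only on $M$, $W$, $\Omega$ and $g$. The last term is superlinear in $J_h$. Hence there is $r_0\in(0,\frac12)$, depending only on $M_1$, $\varphi$, $s$, $n$ and $\kappa_l|Q_*|$, such that
\begin{equation}\label{light}
|h(B(x_{Q_*},2r_0))|=\int_{B(x_{Q_*},2r_0)}J_h\,dx<\kappa_l|Q_*| .
\end{equation}
The equality is the area formula, which holds thanks to $\N$. Set $M_2=M_1/r_0$ and $\bar\ep=1/M_2\leq r_0$. These numbers are known at stage $l$.

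Choose $r\in(r_0,2r_0)$ so that Theorem \ref{chm} applies to $S=\partial B(x_{Q_*},r)$, the tangential derivative of $h$ on $S$ is the restriction of $Dh$, and
\begin{equation}\label{sphere}
\int_S\bigl(|Dh|^{n-1}+|\cof Dh|^q\bigr)d\haus\leq M_2 .
\end{equation}
The set $U=h(B(x_{Q_*},r))$ is open and $\partial U=h(S)$. Since $h=f_1$ on $Z$ and $\ep_l<r$, inclusion \eqref{Z} gives $Z'\cap B_{Q_*}\subset U$. By compactness, $U$ contains all descendants of $Q_*$ in $\Q_k$ once $k$ is large. This is the property of $h$ which $f$ does not share.

\step{Step 2. A stopping time}
Give a descendant $Q\in\Q_k$ of $Q_*$ the weight $N_l/N_k$, and call it \emph{heavy} if $|U\cap Q|\geq\kappa_k|Q|$. By \eqref{light}, $Q_*$ itself is not heavy, while all its descendants of large generation are. Consider the heavy descendants which are not preceded by a heavy cube on the way down from $Q_*$. They form a finite family of total weight $1$, and their cells have disjoint interiors.

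We discard those $Q$ for which $|U\cap\Gamma(Q)|>2^{-n-1}|\Gamma(Q)|$. The cells of a cube of $\Q_k$ tile it. If that cube is not heavy, the proportion of such cells in it is therefore at most $2^{n+1}\kappa_k=2^{-k-1}$. The discarded weight is thus at most $\sum_{k\geq1}2^{-k-1}=\frac12$.

We also discard the cube, if there is one, for which $h^{-1}(\inte\Gamma(Q))$ covers more than half of $S$. Its weight is at most $b^{-n}\leq\frac14$. The remaining family $\mathcal S$ has weight at least $\frac14$.

\step{Step 3. The cost of one cube}
From now on $c$ and $C$ depend only on $n$ and $q$. Let $Q\in\mathcal S\cap\Q_k$, where $k>l$, and put
$$
\Gamma=\Gamma(Q),\qquad E=S\cap h^{-1}(\tfrac12\Gamma).
$$
The set $U$ fills at most half of $\frac12\Gamma$, and $|U\cap\frac12\Gamma|\geq\kappa_k\rho_k^n$. By \eqref{param} and \eqref{small} we have $\rho_k\leq C\kappa_k$ and $\rho_k\leq\ep_l\leq1/M_2$. We combine \eqref{iso}, Theorem \ref{chm}, H\"older's inequality and \eqref{sphere} to get
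$$
c\rho_k^n\leq\haus(\partial U\cap\tfrac12\Gamma)\leq\int_E|\cof Dh|\,d\haus\leq M_2^{1/q}\,\haus(E)^{1-1/q}.
$$
Hence $\haus(E)\geq c\rho_k^{(n+1)q/(q-1)}\geq e^{-CT_k}$.

Take a function $\eta\in C_c^\infty(\inte\Gamma)$ with $\eta=1$ on $\frac12\Gamma$ and $|\nabla\eta|\leq C/d_k$. Then $v=\eta\circ h$ equals $1$ on $E$ and vanishes on at least half of $S$. Since $r<1$ and $T_k\geq1$, Lemma \ref{cap} and \eqref{critical} yield
$$
\int_{S\cap h^{-1}(\inte\Gamma)}|Dh|^{n-1}d\haus\geq c\,d_k^{\,n-1}T_k^{2-n}=c\,\frac{\lambda_{k-1}}{N_k}\geq c\,\frac{\lambda_l}{N_l}\cdot\frac{N_l}{N_k}.
$$

\step{Step 4. Conclusion}
The sets $h^{-1}(\inte\Gamma(Q))$, $Q\in\mathcal S$, are disjoint. Summing over $\mathcal S$ and using \eqref{sphere}, we obtain $M_2\geq c\lambda_l/(4N_l)$. This is a contradiction if $\lambda_l\geq\bar\lambda:=5N_lM_2/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
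Apply Proposition \ref{lower} with $l=1$. Run the construction with $\ep_1\leq\bar\ep$ and $\lambda_k=\bar\lambda$ for all $k$. By \eqref{upper},
$$
\sup_m\cost(g,f_m)\leq1+C_1\bar\lambda(L_*+1),
$$
and so $\sup_m\E(f_m)<\infty$.

Let $\omega\in\D$ be supported in a fixed closed ball contained in $\Omega\cap B(z,\ep)$, and put $f_0=f_1\circ\omega$. Since $f_1$ is a diffeomorphism near this ball, $\E(f_0)$ is finite. By \eqref{growth}, we have $\E(f_0)\geq\sup_{m\geq1}\E(f_m)$ if we choose $\omega$ with $\int_\Omega|D\omega|^{n-1}$ large enough. Then $f_0$ satisfies (i) and (ii), and all $f_m$ belong to $\HH$.

The sequence $f_m$ is bounded in $W^{1,n-1}(\Omega,\rn)$ and converges uniformly to $f$, so $f\in\HW$. The first inequality in (iii) now follows from \eqref{cheap}. Every element of $\HH$ is a competitor, so the second follows from Proposition \ref{lower}.

Finally, $Df_m=Df$ outside $Y_m$, and $|Y_m|\to0$. The bound on $\int_\Omega W_*(Df_m)$ shows that every minor of $Df_m$ is bounded in $L^p(\Omega)$ for some $p>1$, and the minors of $Df$ are integrable by \eqref{cheap}. Thus all minors converge in $L^1(\Omega)$.
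\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
At every stage $l$ choose $\ep_l$ and $\lambda_l$ according to \eqref{param} and to Proposition \ref{lower} with $M=l$. Then no competitor has finite energy. We take $f_0=f_1$. The remaining assertions were proved in Steps 4 and 5 of Section \ref{sec:constr}.
\end{proof}

\section{Application to Calculus of Variations}\label{sec:appl}

Suppose that $W$ is polyconvex and satisfies \eqref{growth} and \eqref{exponents}. Suppose also that $\varphi$ is positive, that $\varphi(t)\to\infty$ as $t\to0^+$, and that $\varphi(2t)$ is comparable to $\varphi(t)$. Then $\E$ attains its minimum on $\HW$ by \cite[Theorem 5.3]{DHMo}. The density \eqref{MR}, with $a_5$ chosen so that $W\geq0$, satisfies all these conditions. Theorem \ref{main} answers the question \eqref{question} as follows.

\begin{cor}
Let $W$ be as above, let $\Omega\subset\rn$ be a bounded domain with smooth boundary, and let $g\in\D$, $\ep>0$ and $M>0$. Then there is a homeomorphism $f_0$ of finite energy with $\|f_0-g\|_\infty<\ep$ such that
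$$
\min_{\HW}\E+M\leq\inf_{\HH}\E<\infty .
$$
In particular, no minimizer in $\HW$ belongs to $\HH$, and every sequence in $\HH$ which converges weakly to a minimizer loses energy at least $M$ in the limit.
\end{cor}

\begin{proof}
Fix $z\in\partial\Omega$ and choose $\ep'\in(0,1)$ so that $g(B(z,\ep'))$ has diameter less than $\ep$. Apply Theorem \ref{main} with $\ep'$ in place of $\ep$ and $\E(g)+1+M$ in place of $M$. By (i), the homeomorphisms $f_0$ and $g$ agree outside $B(z,\ep')$ and map this ball onto the same set, so $\|f_0-g\|_\infty<\ep$. The inequalities follow from (iii) and from $f_0\in\HH$.
\end{proof}

\end{document}
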